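\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm:main}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tf}[2]{#1^{(#2)}_H}

\title[Dwyer's Theorem by Extending Derivations]{Homology and Derived Series of Groups: Dwyer's Theorem by Extending Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cochran and Harvey's analogue of Dwyer's theorem for the torsion-free derived series. Each term of this series is the part of the preceding term on which all derivations into a skew field vanish. The theorem therefore follows once such derivations are known to extend along the given homomorphism. We construct the extension by solving one square system of linear equations. The proof uses no mapping cones, rank inequalities or change of rings.
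\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The exterior of a link includes into the exterior of a concordance by a homology equivalence, although the two fundamental groups may be very different. Many concordance invariants arise from asking which quotients of the fundamental group survive such a map. Since the second homology of a connected complex maps onto that of its fundamental group, the question can be posed for groups alone.

In 1965 Stallings showed that a homomorphism that is bijective on $H_1$ and surjective on $H_2$ preserves all the quotients $G/G_n$ by the lower central series \cite{St}. Ten years later Dwyer determined how much of $H_2$ matters for a given quotient. Write $\Phi_n(B)$ for the kernel of $H_2(B;\Z)\to H_2(B/B_n;\Z)$.

\begin{thm}[{\cite[Theorem 1.1]{Dw}} Dwyer's Theorem]
Suppose that $\phi:A\to B$ is bijective on $H_1(-;\Z)$. Then $A/A_{n+1}\to B/B_{n+1}$ is an isomorphism if and only if $H_2(A;\Z)$ maps onto $H_2(B;\Z)/\Phi_n(B)$.
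\end{thm}

The abelianization of a knot group shows that the derived series behaves differently. Harvey's remedy was to discard the module torsion at each stage \cite{Ha}. To describe her series, call a group \textbf{PTFA} if it has a finite normal series with torsion-free abelian quotients. The integral group ring of such a group $\G$ is a left and right Ore domain \cite[pp.~591--592, 611]{P}. It therefore embeds in a skew field of fractions $\K\G$, and the torsion elements of any $\Z\G$-module form a submodule. The \emph{rank} of a module is the cardinality of a maximal linearly independent subset.

\begin{defn}
The \textbf{torsion-free derived series} of $G$ begins with $\tf G0=G$. Given $N=\tf Gm$, regard $N/[N,N]$ as a $\Z[G/N]$-module by conjugation, and let $\tf G{m+1}\subset N$ be the preimage of its torsion submodule. Inductively, each $\tf Gm$ is normal in $G$ and each $G/\tf Gm$ is PTFA. We write $\Phi^{(m)}_H(G)$ for the image of $H_2(\tf Gm;\Q)\to H_2(G;\Q)$.
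\end{defn}

Cochran and Harvey proved an analogue of Stallings' theorem for this series in \cite{CH1}. They then strengthened it to the following analogue of Dwyer's theorem \cite[Theorem 2.1]{CH2}, whose proof is the subject of this paper.

\begin{thm:main}[Main Theorem]
Let $\phi:A\to B$ be a homomorphism from a finitely generated group to a finitely related group. Assume that $\phi$ is injective on $H_1(-;\Q)$ and that $H_2(A;\Q)$ maps onto $H_2(B;\Q)/\Phi^{(n)}_H(B)$. Then $\phi$ induces a monomorphism $A/\tf Am\to B/\tf Bm$ for every $m\le n+1$. If $\phi$ is bijective on $H_1(-;\Q)$, then $\tf An/\tf A{n+1}\to\tf Bn/\tf B{n+1}$ is a monomorphism between modules of equal rank, over $\Z[A/\tf An]$ and $\Z[B/\tf Bn]$ respectively.
\end{thm:main}

The proof in \cite{CH2} translates the problem into twisted homology and forms the mapping cone of two resolutions. It sorts the $2$-cycles into three types, lifts a suitable basis, and compares ranks by a generalization of a lemma of Strebel. Separate arguments show that $\phi$ respects the series, and that torsion and rank survive the passage from one group ring to the other. In the mod $p$ setting, the variant in \cite[Section 4]{CH3} replaces the lifted basis by additional $3$-cells, and again ends with a rank inequality for chain complexes.

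We show instead that \emph{every derivation $A\to\K\G$ extends to $B$}, where $\G=B/\tf Bm$ and $m\le n$. Present $B$ by adding generators and relators to $A$, and select a maximal set of relators whose exponent sums in the new generators are independent. The values on the new generators can be chosen so that the derivation kills the selected relators. The homological hypotheses then force it to kill all the others. This one statement gives the existence of the induced maps and their injectivity together, and uniqueness of the extension gives the equality of ranks.

Several ideas here come from earlier work. The ingredient shared with \cite{CH2} is Strebel's lemma \cite[p.~305]{Str}. We need it only for square matrices, and we include the proof, which is essentially his. Detecting elements by derivations goes back to Magnus \cite{M} and Fox \cite{F}, and derivations are used in \cite{CH1} to construct the torsion-free-solvable completion. Homologically $2$-connected maps are treated as systems of equations by Levine \cite{L}, Farjoun--Orr--Shelah \cite{FOS} and Cha \cite{Cha}. Closest to our extension statement is the work of Le Dimet \cite{LD} and Sakasai \cite[Section 5]{Sa}, who extend the Fox derivatives of a free group along $2$-connected maps, with values in a Cohn localization. Our last step is the usual matrix proof of Nakayama's lemma. We have not found the resulting proof of Theorem~\ref{main} in the literature.

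Apart from the Ore property, which the definition of the series already requires, the proof quotes only Baer's criterion for injective modules and the five-term exact sequences of a group extension.

\section{The Main Theorem}\label{maintheorem}

We restate the theorem and reduce it to the extension of derivations.

\begin{thm}[Main Theorem]\label{main}
Let $\phi:A\to B$ be a homomorphism from a finitely generated group to a finitely related group. Assume that $\phi$ is injective on $H_1(-;\Q)$ and that $H_2(A;\Q)$ maps onto $H_2(B;\Q)/\Phi^{(n)}_H(B)$. Then $\phi$ induces a monomorphism $A/\tf Am\to B/\tf Bm$ for every $m\le n+1$. If $\phi$ is bijective on $H_1(-;\Q)$, then $\tf An/\tf A{n+1}\to\tf Bn/\tf B{n+1}$ is a monomorphism between modules of equal rank, over $\Z[A/\tf An]$ and $\Z[B/\tf Bn]$ respectively.
\end{thm}

We use left modules. The involution $g\mapsto g^{-1}$ converts them into the right modules of \cite{CH2} without affecting torsion or rank.

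A homomorphism from $G$ to a PTFA group $\G$ makes $G$ act on $\K=\K\G$ by left multiplication. A \textbf{derivation} is a map $d:G\to\K$ with $d(gh)=d(g)+g\,d(h)$. Derivations form a right $\K$-vector space, and $H^1(G;\K)$ is its quotient by the principal derivations $g\mapsto(g-1)c$. If $N$ is the kernel of $G\to\G$, then
\begin{equation}\label{rules}
d(uv)=d(u)+d(v),\qquad d(gug^{-1})=g\,d(u)\qquad(u,v\in N,\ g\in G).
\end{equation}
In particular $d$ vanishes on $[N,N]$. This is the reason that homology classes coming from $N$ will be harmless.

\begin{lemma}\label{detect}
Suppose that $G\to\G$ is a homomorphism to a PTFA group with kernel $N=\tf Gm$, and let $\K=\K\G$.
\begin{enumerate}
\item $\tf G{m+1}$ consists of the elements of $N$ killed by every derivation $G\to\K$.
\item If $\dim_\K H^1(G;\K)$ is finite, it equals the $\Z[G/N]$-rank of $N/\tf G{m+1}$.
\end{enumerate}
\end{lemma}

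\begin{proof}
The Ore domain $S=\Z[G/N]$ is a subring of $\K$, so $\K$ is a torsion-free $S$-module. It is also injective, by Baer's criterion. Indeed, let $f:L\to\K$ be an $S$-linear map on a left ideal, and let $0\ne x\in L$. For $y\in L$ write $sy=tx$ with $s,t\in S$ and $s\neq0$. Then $sf(y)=tf(x)=syx^{-1}f(x)$, so $f$ is right multiplication by $x^{-1}f(x)$ and extends to $S$.

Hence the outer terms vanish in the exact sequence \cite[Section VI.8]{HS}
\[
H^1(G/N;\K)\to H^1(G;\K)\to\Hom_S(N/[N,N],\K)\to H^2(G/N;\K).
\]
Put $W=N/\tf G{m+1}$, the quotient of $N/[N,N]$ by its torsion. Since $\K$ is torsion-free, restricting derivations to $N$ gives an isomorphism
\[
H^1(G;\K)\cong\Hom_S(W,\K).
\]
Let $\{w_i\}$ be a maximal independent subset of $W$. A homomorphism $W\to\K$ may take arbitrary values on the $w_i$, because $\K$ is injective. It is determined by these values, because $W/\sum Sw_i$ is torsion. This proves (2). It also proves (1), since every non-zero element of $W$ belongs to such a subset.
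\end{proof}

The rest of the work is in the following proposition, whose proof we postpone.

\begin{prop}\label{extend}
Let $\phi:A\to B$ be injective on $H_1(-;\Q)$, with $A$ finitely generated and $B$ finitely related. Let $B\to\G$ be a homomorphism to a PTFA group, with kernel $B_0$, and suppose that the images of $H_2(A;\Q)$ and $H_2(B_0;\Q)$ span $H_2(B;\Q)$. Then every derivation $A\to\K\G$ has the form $d\circ\phi$ for a derivation $d:B\to\K\G$. If $\phi$ is bijective on $H_1(-;\Q)$, then $d$ is unique.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion says that $\phi^{-1}(\tf Bm)=\tf Am$ for $m\le n+1$. This is trivial for $m=0$. Assume it for some $m\le n$, and put $\G=B/\tf Bm$ and $\K=\K\G$. The kernel of $A\to\G$ is then $\tf Am$, so Lemma~\ref{detect} applies to both $A$ and $B$, with the same $\K$. Since $\tf Bn\subset\tf Bm$, Proposition~\ref{extend} applies as well, and the derivations $A\to\K$ are exactly the maps $d\circ\phi$. Thus, for $a\in A$,
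\begin{align*}
a\in\tf A{m+1}
&\iff a\in\tf Am\text{ and every derivation $A\to\K$ kills }a\\
&\iff \phi(a)\in\tf Bm\text{ and every derivation $B\to\K$ kills }\phi(a)\\
&\iff \phi(a)\in\tf B{m+1}.
\end{align*}
This completes the induction.

The map in the second assertion is a restriction of the monomorphism just obtained. To compare ranks, take $m=n$ above. If $\phi$ is bijective on $H_1(-;\Q)$, then $d\mapsto d\circ\phi$ is a $\K$-linear bijection that matches the principal derivations. Hence $H^1(B;\K)\cong H^1(A;\K)$. These spaces are finite-dimensional because $A$ is finitely generated, so the ranks agree by Lemma~\ref{detect}(2).
\end{proof}

\subsection*{Proof of Proposition~\ref{extend}}

Write $\K=\K\G$. Let $\epsilon:\Q\G\to\Q$ be the augmentation and $I$ its kernel.

\begin{lemma}[Strebel \cite{Str}]\label{strebel}
A square matrix $M$ over $\Q\G$ is invertible over $\K$ whenever $\epsilon(M)$ is invertible over $\Q$.
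\end{lemma}

\begin{proof}
Let $\G=\G_0\supset\dots\supset\G_l=1$ be a normal series with torsion-free abelian quotients. If $M$ has size $q$, it acts on the right of the row vectors $P_i=\Q[\G/\G_i]^q$. It is injective on $P_0$ by hypothesis. Suppose that it is injective on $P_i$.

The left module $P_{i+1}$ is free over the commutative domain $D=\Q[\G_i/\G_{i+1}]$, and $M$ acts $D$-linearly. Augmenting the matrix of this action, which may be infinite, gives the matrix of the action on $P_i=\Q\otimes_DP_{i+1}$. So any finite set of its rows has a maximal minor with non-zero augmentation. That minor is non-zero, and the rows are independent over $D$. Thus $M$ is injective on $P_{i+1}$.

By induction $M$ is injective on $(\Q\G)^q$. Clearing denominators on the left, we see that it is injective on $\K^q$, and hence invertible.
\end{proof}

Choose a presentation of $B$ with finitely many relators. Let $F$ be the free group on its generating set $X$, which may be infinite, and put $G=A*F$. Then $\phi$ extends to an epimorphism $G\to B$. Its kernel $R$ is normally generated by finitely many elements $r_1,\dots,r_p$: take the relators of $B$ and, for each of the finitely many generators $a$ of $A$, an element $a^{-1}w$, where $w\in F$ represents $\phi(a)$. Let $N\supset R$ be the kernel of $G\to\G$. Let $e:G\to H_1(F;\Q)$ be the homomorphism that kills $A$ and records the exponent sums of the letters of $X$.

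In these terms the homological hypotheses have the following consequence.

\begin{lemma}\label{hopf}
If $r\in R$ and $e(r)=0$, then a positive power of $r$ lies in $[G,R][N,N]$.
\end{lemma}

\begin{proof}
We use the natural exact sequence \cite[Section VI.8]{HS}
\[
H_2(G;\Q)\to H_2(B;\Q)\xrightarrow{\ \tau\ }(R/[G,R])\otimes\Q\to H_1(G;\Q)\to H_1(B;\Q).
\]
The class of $r$ in $H_1(G;\Q)=H_1(A;\Q)\oplus H_1(F;\Q)$ lies in the first summand and dies in $B$. It is therefore zero, and $r\otimes1$ lies in the image of $\tau$. Now $\tau$ kills the image of $H_2(A;\Q)$, because $\phi$ factors through $G$. The same sequence for $1\to R\to N\to B_0\to1$ shows that $\tau$ carries the image of $H_2(B_0;\Q)$ into the span of $R\cap[N,N]$. So $r\otimes1$ lies in that span, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extend}]
Renumber the relators so that $e(r_1),\dots,e(r_k)$ is a basis for the span of all the $e(r_i)$. Choose $x_1,\dots,x_k\in X$ so that the $k\times k$ matrix of exponent sums of $x_j$ in $r_i$ is invertible over $\Q$.

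\emph{Step 1: killing $r_1,\dots,r_k$.}
Derivations are lifts of the map to $\G$ to homomorphisms into $\K\rtimes\G$. So a given derivation on $A$ extends uniquely to a derivation $d$ on $G=A*F$ with any prescribed values on $X$. Prescribe unknowns $d(x_j)=v_j$, and the value $0$ on the other letters. When $d(r_i)$ is expanded by the product rule, each occurrence of $x_j^{\pm1}$ contributes a term $\pm\gamma v_j$ with $\gamma\in\G$. Hence
\begin{equation}\label{system}
d(r_i)=c_i+\sum_{j=1}^kJ_{ij}v_j\qquad(1\le i\le k),
\end{equation}
where $c_i\in\K$ and $J_{ij}\in\Z\G$ do not depend on the unknowns, and $\epsilon(J_{ij})$ is the exponent sum of $x_j$ in $r_i$. By Lemma~\ref{strebel}, exactly one choice of $v_1,\dots,v_k$ gives $d(r_1)=\dots=d(r_k)=0$. Make this choice.

\emph{Step 2: the other relators die as well.}
Let $U=\sum_{j=1}^p\Q\G\,d(r_j)\subset\K$. By \eqref{rules},
\[
d(R)\subset U,\qquad d([G,R])\subset IU,\qquad d([N,N])=0.
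\]
For each $i\le p$ there are integers $s>0$ and $t_1,\dots,t_k$ such that $r=r_i^{s}r_1^{t_1}\cdots r_k^{t_k}$ satisfies $e(r)=0$. By Step 1, $d(r)=s\,d(r_i)$. By Lemma~\ref{hopf}, a positive multiple of $d(r)$ lies in the $\Q$-vector space $IU$. So $d(r_i)\in IU$, that is,
\[
d(r_i)=\sum_{j=1}^pT_{ij}\,d(r_j)\quad\text{with }T_{ij}\in I\qquad(1\le i\le p).
\]
The matrix $1-T$ is invertible over $\K$ by Lemma~\ref{strebel}, so every $d(r_i)$ is zero. Thus $d$ vanishes on $R$ and descends to the required derivation of $B$.

Finally, the cokernel of $\phi$ on $H_1(-;\Q)$ is $H_1(F;\Q)/\langle e(r_1),\dots,e(r_k)\rangle$. If it is zero, then $X=\{x_1,\dots,x_k\}$. Any extension to $B$ then has values on $X$ that make \eqref{system} vanish, so it is the extension found in Step 1.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{An Application to Twisted Homology}\label{applications}

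Some of the topological applications in \cite{CH2} use a statement about twisted homology in addition to the Main Theorem. It follows from Proposition~\ref{extend} by duality.

\begin{cor}[{\cite[Proposition 2.11]{CH2}}]
Under the hypotheses of Proposition~\ref{extend}, the map $H_1(A;\K\G)\to H_1(B;\K\G)$ is injective. It is bijective if $\phi$ is bijective on $H_1(-;\Q)$.
\end{cor}

\begin{proof}
Since $\K=\K\G$ is a skew field, $H^1(-;\K)$ is naturally the $\K$-dual of $H_1(-;\K)$. By Proposition~\ref{extend}, $H^1(B;\K)\to H^1(A;\K)$ is surjective in the first case and bijective in the second.
\end{proof}

\begin{rem}
In Proposition~\ref{extend}, the finiteness hypotheses served only to make $R$ finitely normally generated. So that proposition, its corollary and the monomorphisms of Theorem~\ref{main} remain valid for an arbitrary group $A$, provided that $B$ is obtained from $A$ by adding generators and finitely many relators.
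\end{rem}

\begin{thebibliography}{FOS}

\bibitem[Cha]{Cha} J. C. Cha, \emph{Injectivity theorems and algebraic closures of groups with coefficients}, Proc. Lond. Math. Soc. (3) \textbf{96} (2008), 227--250.

\bibitem[CH1]{CH1} T. Cochran and S. Harvey, \emph{Homology and derived series of groups}, Geom. Topol. \textbf{9} (2005), 2159--2191.

\bibitem[CH2]{CH2} T. Cochran and S. Harvey, \emph{Homology and derived series of groups II: Dwyer's theorem}, Geom. Topol. \textbf{12} (2008), 199--232. Numbering follows arXiv:math/0609484.

\bibitem[CH3]{CH3} T. Cochran and S. Harvey, \emph{Homology and derived $p$-series of groups}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 677--692.

\bibitem[Dw]{Dw} W. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[FOS]{FOS} E. Dror Farjoun, K. Orr and S. Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. \textbf{66} (1989), 143--153.

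\bibitem[F]{F} R. H. Fox, \emph{Free differential calculus I}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem[Ha]{Ha} S. Harvey, \emph{Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. \textbf{12} (2008), 387--430.

\bibitem[HS]{HS} P. Hilton and U. Stammbach, \emph{A Course in Homological Algebra}, Graduate Texts in Mathematics 4, Springer, 1971.

\bibitem[LD]{LD} J.-Y. Le Dimet, \emph{Enlacements d'intervalles et repr\'esentation de Gassner}, Comment. Math. Helv. \textbf{67} (1992), 306--315.

\bibitem[L]{L} J. Levine, \emph{Link concordance and algebraic closure II}, Invent. Math. \textbf{96} (1989), 571--592.

\bibitem[M]{M} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40} (1939), 764--768.

\bibitem[P]{P} D. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, 1977.

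\bibitem[Sa]{Sa} T. Sakasai, \emph{Homology cylinders and the acyclic closure of a free group}, Algebr. Geom. Topol. \textbf{6} (2006), 603--631.

\bibitem[St]{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Str]{Str} R. Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\end{thebibliography}

\end{document}
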